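\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conformally compact Einstein manifolds]{A short proof of compactness for conformally compact Einstein $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Chang, Ge and Qing for conformally compact Einstein $4$-manifolds with boundary $\Sp^3$ and vanishing second homology. The Fefferman-Graham compactifications subconverge in the same topology $C^{k,\alpha}$, $k\ge3$, as their boundary metrics, and the hypothesis on the non-local tensor $S$ is not needed. The main new tool is a Green's inequality whose remainder is an integral of the scalar curvature of the compactification. It replaces the rigidity theory of boundary blow-up limits.
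\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}

Let $X$ be the interior of a compact connected smooth $4$-manifold $\bar X$ with boundary $M=\p X$. A metric $g^+$ on $X$ is conformally compact Einstein (CCE) if
$$Ric[g^+]=-3g^+$$
and if $r^2g^+$ is a smooth metric on $\bar X$ for some smooth function $r$ which is positive in $X$ and vanishes to exactly first order on $M$. The metrics $\hat g$ induced on $M$ by the various choices of $r$ form the conformal infinity of $g^+$. The AdS/CFT correspondence has drawn attention to the question of how far the conformal infinity governs $g^+$. The compactness problem is one form of this question: if the boundary metrics of a sequence of CCE metrics converge, do suitable compactifications subconverge?

Each representative $\hat g$ determines a geodesic defining function $r$, for which, near $M$,
\begin{equation}\label{expansion}
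g^+=r^{-2}(dr^2+g_r),\qquad g_r=\hat g-\Big(\widehat{Ric}-\tfrac14\hat R\,\hat g\Big)r^2+g^{(3)}r^3+\cdots
\end{equation}
(see \cite{Gr}). Hats refer to $\hat g$. The coefficient $g^{(3)}$, a constant multiple of the tensor $S$ of \cite{CG}, is not locally determined by $\hat g$, so the problem is a global one. By Fefferman and Graham \cite{FG}, there is a unique solution of
\begin{equation}\label{fg}
-\Delta_{g^+}w=3
\end{equation}
such that $w-\log r$ is smooth up to $M$ and vanishes there. Put $\rho=e^w$. The metric $g^*=\rho^2g^+$ is the Fefferman-Graham (FG) compactification associated with $\hat g$.

Chang and Ge \cite{CG} proved a compactness theorem for FG compactifications. Among their hypotheses were that $S$ does not concentrate in $L^1$ and that two Yamabe constants of $\bar X$ are bounded below. Chang, Ge and Qing \cite[Theorem 1.1]{CGQ} removed the hypotheses on these two constants. We prove their theorem in the following form.

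\begin{theo}\label{main}
Suppose that $X$ is oriented, $\p X=\Sp^3$ and $H_2(X,\Z)=0$. Let $k\ge3$ and $\alpha\in(0,1)$. Let $g_i^+$ be CCE metrics on $X$, and let $\hat g_i$ be representatives of their conformal infinities such that
\begin{enumerate}
\item each $\hat g_i$ has positive scalar curvature;
\item the $\hat g_i$ lie in a set of metrics of positive Yamabe type which is compact in the $C^{k,\alpha}$ Cheeger-Gromov topology.
\end{enumerate}
Then, along a subsequence, there are diffeomorphisms $\Phi_i$ of $\bar X$ such that the FG compactifications $\Phi_i^*g_i^*$ converge in $C^{k,\alpha}(\bar X)$ to a Riemannian metric. If the $\hat g_i$ converge in $C^{k,\alpha}$ as tensors on $\p X$, the $\Phi_i$ can be chosen to fix $\p X$ pointwise.
\end{theo}

For Yamabe representatives, (1) follows from (2). Thus Theorem \ref{main} contains Theorems 1.1 and 1.2 of \cite{CGQ}, without their hypotheses on $S$ and on the $T$-curvature. The proviso in the last sentence is of course necessary for pointwise fixing.

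\subsection{Earlier proofs and the present one}

That the hypothesis on $S$ can be avoided is not our discovery. Chang and Ge \cite{CG2} replaced it by a bound on the Weyl energy. They introduced the idea of applying the sharp Sobolev inequality of $\R^3$ to the boundary value $u$ of a renormalized distance function, an object which goes back to \cite{DJ,LQS}. Loren \cite{Lo} proved compactness on the $4$-ball with no energy bound, for the scalar-flat compactification, for $k\ge6$, and in $C^{k,\alpha'}$ with $\alpha'<\alpha$. Mazurowski, Wang, Yao and Zhou \cite{MWYZ} presented similar results, with a much simplified proof of the Liouville theorem of \cite{CG2}. They report that Chang and Ge have also removed the extra hypotheses.

These proofs share one plan. The boundary and interior injectivity radii are estimated, each by a preliminary blow-up. Sobolev and trace inequalities lead to regularity estimates. The main blow-up then produces a noncompact Einstein manifold with conformal infinity $\R^3$. One shows that it is hyperbolic, by unique continuation in \cite{CG,CGQ} and by a Liouville theorem in \cite{CG2,Lo,MWYZ}. One must then show separately that its compactification is flat. We shorten this plan in three places.

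\smallskip
(a) Green's formula, applied to $\rho$ and $\sinh^{-2}d$, where $d$ is the $g^+$-distance from a point $p$, gives
$$
\oint_M u^4+\frac16\int_X\frac{R[g^*]}{\rho\,\sinh^2d}\,dv_{g^*}\le4\pi^2\rho(p).
$$
As $\rho(p)\to0$, this inequality forces $u$ to concentrate as a standard bubble, and the bubble uses up the whole right side. So the scalar curvature term tends to zero, and flatness follows by a local argument at $p$. We never take a noncompact limit with boundary. Hence we need no regularity or rigidity theory for such a limit, and no classification of its defining functions.

\smallskip
(b) When the curvature is bounded, the gradient flow of $\rho$ carries the interior volume bound up to the boundary. The theory of closed manifolds, applied to the double, then gives uniform harmonic charts, and Schauder estimates do the rest. This replaces the two preliminary blow-ups, the Sobolev and trace inequalities on $\bar X$, and the $\varepsilon$-regularity theorems for $g^*$.

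\smallskip
(c) The diameter bound comes from one application of the divergence theorem, with no limiting argument.

\smallskip
Interior blow-up is excluded as in \cite{CG,CGQ}, through the structure theory of Ricci-flat ALE spaces \cite{BKN,CN}. No result of \cite{CG,CG2,CGQ,LQS,Lo,MWYZ} is assumed: what we need from these papers is proved below.

Section \ref{prelim} contains these known facts. Step (a) is carried out in Section \ref{green} and step (b) in Section \ref{charts}. In Section \ref{compactness} we bound the curvature and the diameter and prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

We write $g$ for $g^*$. A subscript $+$ refers to $g^+$, curvatures with no mark are those of $g$, and $\oint$ denotes integration over $(M,\hat g)$. We always assume $\hat R>0$.

\subsection{Fefferman-Graham compactifications}

The conformal change formula for the Ricci tensor and \eqref{fg} give
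\begin{equation}\label{basic}
\rho^2R=6(1-|\nabla\rho|_g^2)=6(1-|\nabla w|_+^2),\qquad \nabla^2_g\rho=-\tfrac12\rho\,Ric.
\end{equation}
The Paneitz operator of $g^+$ is $\Delta_+^2+2\Delta_+$ and its $Q$-curvature is $6$, so \eqref{fg} implies $Q[g]=0$. Being conformally Einstein, $g$ is also Bach-flat. These two facts read
\begin{equation}\label{system}
\Delta R=R^2-3|Ric|^2,\qquad \Delta Ric=\tfrac13\nabla^2R+Rm*Rm .
\end{equation}
From \eqref{expansion} and \eqref{fg} we get
\begin{equation}\label{logr}
\Delta_+\log r=-3-\tfrac14\hat Rr^2+O(r^3),\qquad w=\log r-\tfrac18\hat Rr^2+O(r^3).
\end{equation}
Therefore $g=(1-\frac14\hat Rr^2)dr^2+\hat g-r^2\widehat{Ric}+O(r^3)$. Thus $M$ is totally geodesic and, with $\mathbf n$ the unit conormal,
\begin{equation}\label{bdry}
R=3\hat R,\qquad Ric=2\widehat{Ric}+\hat R\,\mathbf n\otimes\mathbf n,\qquad |Rm|\le C|\widehat{Ric}|\qquad\text{on }M.
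\end{equation}
For a constant $K>0$, the FG compactification associated with $K\hat g$ is $Kg$, and its defining function is $K^{1/2}\rho$.

The next lemma is known from \cite{CC,CG}. We prove it directly by a two-point maximum principle, a technique surveyed in \cite{And}.

\begin{lemm}\label{gradient}
We have $|\nabla\rho|_g=|\nabla w|_+\le1$. Equivalently, $R\ge0$.
\end{lemm}

\begin{proof}
We work with $g^+$. By \eqref{logr}, $|\nabla w|^2=1-\frac12\hat Rr^2+O(r^3)$, so $A=\{|\nabla w|\ge1\}$ is a compact subset of $X$. Put
$$Z_L(p,q)=w(p)-w(q)-L\dist(p,q),$$
and suppose that $Z_1(p,q)>0$ for some $p,q$. A minimizing geodesic from $q$ to $p$ must then meet $A$. Replacing $q$ and $p$ by its first and last points in $A$ increases $Z_1$ strictly, unless $p,q\in A$. Hence $Z_1$ has a positive maximum, and the set of maximum points is compact and misses the diagonal. It follows that, for $L<1$ close to $1$, $Z_L$ has a local maximum at some $(p,q)$ with $p\ne q$.

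Let $\gamma:[0,\ell]\to X$ be a unit speed minimizing geodesic from $q$ to $p$. Sliding the endpoints along $\gamma$ shows that $\nabla^2w(\dot\gamma,\dot\gamma)$ is nonpositive at $p$ and nonnegative at $q$. By \eqref{fg}, the trace of $\nabla^2w$ on $\dot\gamma^\perp$ is at least $-3$ at $p$ and at most $-3$ at $q$. Now vary $\gamma$ through the curves $\exp_{\gamma(t)}(se^{-t}E_j)$, where $E_1,E_2,E_3$ is a parallel orthonormal frame of $\dot\gamma^\perp$. Since $Ric[g^+]=-3g^+$, the three second variations of length add up to $\int_0^\ell6e^{-2t}dt=3(1-e^{-2\ell})$. Maximality gives
$$0\ge-3e^{-2\ell}+3-3L(1-e^{-2\ell})=3(1-L)(1-e^{-2\ell}),$$
which is false. So $Z_1\le0$, that is, $w$ is $1$-Lipschitz.
\end{proof}

\subsection{The distance function at infinity}

Fix $p\in X$, let $d=\dist_+(p,\cdot)$, and put
$$U=\big(2e^{-d}/r\big)^{1/2},\qquad \Theta(p)=\lim_{t\to\infty}\frac{\vol_+B_+(p,t)}{\vol B_{\mathbb H^4}(t)}.$$
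By the Bishop-Gromov theorem the last quotient is nonincreasing in $t$ and at most $1$. We shall also use the Laplacian comparison $\Delta_+d\le3\coth d$. It holds weakly on $X\setminus\{p\}$, against nonnegative Lipschitz test functions of compact support.

The following lemma originates in \cite{DJ,LQS}. The distributional inequality (ii) comes from \cite{Lo,MWYZ}, and our proof follows \cite{MWYZ}.

\begin{lemm}\label{distance}
{\rm(i)} Near $M$, the function $U$ is positive and Lipschitz up to the boundary, and $r\p_rd=-1+O(r^2)$ almost everywhere.

{\rm(ii)} Its boundary value $u=U|_M$ satisfies $-8\hat\Delta u+\hat Ru\le6u^5$ weakly.

{\rm(iii)} $\oint u^6=2\pi^2\Theta(p)$.
\end{lemm}

\begin{proof}
The constants in this proof may depend on $g^+$, $\hat g$ and $p$. Put $\bar g=dr^2+g_r$ and $\psi=-2\log U=d+\log(r/2)$.

(i) The $g^+$-distance from a point of a collar $\{r<r_1\}$ to the compact complement of the collar is $\log(r_1/r)$. So $\psi$ is bounded. Let $d$ be differentiable at a point $q$ near $M$, and let $\gamma$ be the unit speed minimizing geodesic from $p$ to $q$. After a time $t_0$ independent of $q$, the point $\gamma(t)$ lies in the collar and $r(\gamma(t))$ is comparable to $e^{-t}$.

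Write the covector dual to $\dot\gamma$ as $\sigma\,dr+\xi$ with $\xi\in T^*M$, and let $E=|\xi|^2_{g_r}$. The geodesic flow has Hamiltonian $\frac12r^2(\sigma^2+E)$, so
$$r^2\sigma^2+r^2E=1,\qquad \dot r=r^2\sigma,\qquad \dot E=\dot r\,(\p_rg_r^{-1})(\xi,\xi).$$
Hence $E(t_0)\le C$ and $|\dot E|\le Ce^{-t}E$, which give $E\le C$. Thus $|r\sigma|=1+O(r^2)$, and $\sigma$ does not vanish after a time $t_1$ independent of $q$. If $q$ is close enough to $M$, then $r(q)<r(\gamma(t_1))$, so $\sigma<0$ after time $t_1$. At $q$, the covector $\sigma\,dr+\xi$ is the differential of $d$. Therefore $r\p_rd=-1+O(r^2)$, $\p_r\psi=O(r)$, and the tangential derivatives of $\psi$ are bounded.

(ii) The equation $|\nabla d|_+=1$ says that $|\bar\nabla\psi|^2=2r^{-1}\p_r\psi$. Consequently, in the weak sense,
$$r^{-2}\Delta_+\psi=\bar\Delta\psi-2r^{-1}\p_r\psi=-2rU^{-1}\dv_{\bar g}(r^{-1}\bar\nabla U).$$
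Since $3\coth d=3+\frac32r^2U^4+O(r^4)$, the Laplacian comparison and \eqref{logr} give
$$-8\dv_{\bar g}(r^{-1}\bar\nabla U)\le r^{-1}(6U^5-\hat RU)+C.$$
Fix a small $r_1$ and a smooth function $\varphi\ge0$ on $M$. Test the inequality with $\varphi\chi(r)$, where $\chi$ rises from $0$ to $1$ on $[\delta,2\delta]$, equals $1$ on $[2\delta,r_1]$, and falls to $0$ on $[r_1,2r_1]$. The term containing $\chi'$ is bounded independently of $\delta$, because $\p_rU=O(r)$. We obtain
$$\int_0^{2r_1}\frac{\chi(r)}r\int_M\big(-8U\Delta_{g_r}\varphi+\hat RU\varphi-6U^5\varphi\big)\,dv_{g_r}\,dr\le C.$$
The inner integral is continuous at $r=0$. Dividing by $\log(1/\delta)$ and letting $\delta\to0$ gives (ii).

(iii) In the collar, $B_+(p,t)$ is the set $\{r>2e^{-t}U^{-2}\}$, and $dv_+=r^{-4}dv_{\bar g}$. So $e^{-3t}\vol_+B_+(p,t)\to\frac1{24}\oint u^6$. In $\mathbb H^4$ the corresponding limit is $\frac1{24}\cdot2\pi^2$.
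\end{proof}

Let $Y(\hat g)=\inf_f\oint(8|\nabla f|^2+\hat Rf^2)/\|f\|_6^2$ be the Yamabe constant. For the round sphere it equals $Y_{\Sp}=6(2\pi^2)^{2/3}$. The first assertion below is the inequality of Li, Qing and Shi \cite{LQS}.

\begin{coro}\label{volume}
Suppose that $Y(\hat g)\ge\theta^{2/3}Y_{\Sp}$ with $\theta>0$. Then $\theta\le\Theta(p)\le1$ for all $p\in X$. Moreover, with an absolute constant $c>0$,
\begin{equation}\label{noncollapse}
\vol_gB_g(p,s)\ge c\,\theta s^4\qquad\text{for }0<s\le\rho(p).
\end{equation}
\end{coro}

\begin{proof}
Testing (ii) with $u$ gives $Y(\hat g)\le6(\oint u^6)^{2/3}=Y_{\Sp}\Theta(p)^{2/3}$. Hence $\Theta(p)\ge\theta$, and $\vol_+B_+(p,t)\ge\frac12\pi^2\theta t^4$ for all $t$. By Lemma \ref{gradient},
\begin{equation}\label{harnack}
e^{-1}\le\rho/\rho(p)\le e\qquad\text{on }B_+(p,1).
\end{equation}
So $B_g(p,s)$ contains $B_+(p,s/(e\rho(p)))$, and \eqref{noncollapse} follows.
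\end{proof}

\subsection{Ricci-flat ALE spaces}

The topology of $X$ enters only through the next lemma. The strategy is that of \cite{AES,CG}. In place of the embedding theorem of Crisp and Hillman used there, Hantzsche's homological argument \cite{Ha} is enough.

\begin{lemm}\label{ale}
Let $X$ be as in Theorem \ref{main}. Let $N$ be a complete connected Ricci-flat $4$-manifold with Euclidean volume growth, all of whose compact domains embed in $X$. Then $N$ is flat.
\end{lemm}

\begin{proof}
Cheeger and Naber \cite{CN} bound $\int|Rm|^2$ over a unit ball of a complete $4$-manifold with $|Ric|\le3$ in terms of a lower bound for the volume of the ball. By scaling, $\int_N|Rm|^2<\infty$. By Bando, Kasue and Nakajima \cite{BKN}, this and the volume growth imply that $N$ is ALE. That is, $N$ is the interior of a compact manifold $N_0$ with boundary $\Sigma=\Sp^3/\Gamma$, and its end is asymptotic to $\R^4/\Gamma$. Here $N_0$ embeds in $X$, so it is oriented, and $\Gamma\subset SO(4)$ is finite and acts freely on $\Sp^3$. If $\Gamma$ is trivial, $N$ is flat by the Bishop-Gromov theorem. Assume that $\Gamma$ is nontrivial.

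Embed $N_0$ in the closed manifold $Z=\bar X\cup B^4$, and let $N_1$ be the closure of its complement. Since $H_2(Z)=0$, duality and universal coefficients show that $H^2(Z)=0$ and that $H_1(Z)\cong H^3(Z)$ is torsion-free. The group $H^2(\Sigma)\cong\Gamma^{\rm ab}$ is finite, so the Mayer-Vietoris sequence gives
$$\Gamma^{\rm ab}\cong H^2(N_0)\oplus H^2(N_1).$$
Further, $H^2(N_1)\cong H_2(Z,N_0)\cong\ker(H_1(N_0)\to H_1(Z))$. This kernel is finite and $H_1(Z)$ is torsion-free. So the kernel is the torsion subgroup of $H_1(N_0)$, which is isomorphic to the finite group $H^2(N_0)$. Thus $\Gamma^{\rm ab}\cong H^2(N_0)\oplus H^2(N_0)$. Also $b_2(N)=0$, so $N$ has signature $0$ and $\chi(N)\le1$.

By the classification of spherical space forms (\cite[Theorem 2]{Mi}, \cite[Chapter 7]{Wo}), $\Gamma^{\rm ab}$ is cyclic unless $\Gamma\cong Q_{8n}\times\Z_m$, with $Q_{8n}$ binary dihedral of order $8n$ and $m$ prime to $2n$. In that case $\Gamma^{\rm ab}\cong\Z_2^2\times\Z_m$. The only nontrivial perfect $\Gamma$ is the binary icosahedral group $I^*$. Hence $\Gamma$ is $Q_{8n}$ or $I^*$, and by the same classification it is conjugate in $O(4)$ to the standard subgroup of $SU(2)$.

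Let $e^{\pm\sqrt{-1}\,t_\gamma}$ be the eigenvalues of $\gamma\in\Gamma\subset SU(2)$. By \cite[Proposition 2.12]{APS}, the eta invariant of $\Sigma$ satisfies
$$|\eta|=\frac1{|\Gamma|}\sum_{\gamma\ne1}\cot^2\frac{t_\gamma}2 .$$
This equals $(8n^2+1)/(12n)$ for $Q_{8n}$ and $361/180$ for $I^*$. In both cases $|\eta|\ge\frac34$. On the other hand, the Gauss-Bonnet and signature formulas for Ricci-flat ALE spaces (see \cite{Na}) read here
\begin{equation}\label{GB}
\chi(N)-\frac1{|\Gamma|}=\frac{\|W^+\|_2^2+\|W^-\|_2^2}{8\pi^2},\qquad
|\eta|=\frac{\big|\|W^+\|_2^2-\|W^-\|_2^2\big|}{12\pi^2}.
\end{equation}
They give $|\eta|<\frac23$, a contradiction.
\end{proof}

\section{A Green's inequality: blow-up of one function on the boundary}\label{green}

\begin{lemm}\label{greenlemma}
For every $p\in X$, the function $u$ of Lemma \ref{distance} satisfies $u^2\le2/\rho(p)$ and
\begin{equation}\label{key}
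\oint u^4+\int_X\frac{\rho\,(1-|\nabla w|_+^2)}{\sinh^2d}\,dv_+\le4\pi^2\rho(p).
\end{equation}
\end{lemm}

\begin{proof}
We work with $g^+$. By Lemma \ref{gradient}, $\rho(p)\le\rho\,e^d$, and the right side tends to $2/u^2$ at $M$. This is the first assertion.

The function $G=\sinh^{-2}d$ is decreasing in $d$ and solves $G''+3\coth(d)\,G'=-2G$. By the Laplacian comparison, $\Delta G\ge-2G$ weakly on $X\setminus\{p\}$. By \eqref{fg}, $\Delta\rho=-2\rho-\rho(1-|\nabla w|^2)$. So the vector field $V=\rho\nabla G-G\nabla\rho$ satisfies
$$\dv V\ge\rho\,G\,(1-|\nabla w|^2)\ge0\qquad\text{weakly on }X\setminus\{p\}.$$
The flux of $V$ through $\{d=\delta\}$, in the direction away from $p$, tends to $-4\pi^2\rho(p)$ as $\delta\to0$. Near $M$, the outward unit normal of the level sets of $r$ is $\nu=-r\p_r$. By Lemma \ref{distance}(i) and \eqref{logr}, almost everywhere and uniformly as $r\to0$,
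$$\rho G=(u^4+o(1))r^3,\qquad \p_\nu G=(-2+o(1))G,\qquad \p_\nu\rho=(-1+o(1))\rho .$$
The area element of a level set is $r^{-3}dv_{g_r}$, so the outward flux tends to $-\oint u^4$. Now test the inequality for $\dv V$ with cutoff functions which depend only on $d$ near $p$ and only on $r$ near $M$. In the limit we get \eqref{key}.
\end{proof}

From now on $g_i^+$ and $\hat g_i$ are as in Theorem \ref{main}, and $g_i=\rho_i^2g_i^+$ are the FG compactifications. After passing to a subsequence, there are diffeomorphisms $f_i$ of $M$ such that
\begin{equation}\label{hi}
h_i=f_i^*\hat g_i\to h\quad\text{in }C^{k,\alpha}(M),\qquad Y(h)>0.
\end{equation}
If the $\hat g_i$ converge as tensors, we take $f_i=\mathrm{id}$. The Yamabe constant is continuous in the $C^2$ topology, so Corollary \ref{volume} holds with one $\theta>0$ for all $i$.

The next proposition assumes no curvature bound.

\begin{prop}\label{defect}
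If $p_i\in X$ and $\rho_i(p_i)\to0$, then
$$\int_{B_{g_i^+}(p_i,1)}\big(1-|\nabla w_i|^2_{g_i^+}\big)\,dv_{g_i^+}\to0 .$$
\end{prop}

\begin{proof}
Let $u_i$ be the boundary function attached to $p_i$. By \eqref{key}, \eqref{harnack} and Lemma \ref{gradient}, it suffices to show that every subsequence has a further subsequence along which
\begin{equation}\label{goal}
\liminf\rho_i(p_i)^{-1}\oint u_i^4\ge4\pi^2 .
\end{equation}
Let $u_i$ attain its maximum at $z_i$, and put $\lambda_i=2/u_i(z_i)^2$. Corollary \ref{volume} and Lemma \ref{greenlemma} give
$$\rho_i(p_i)\le\lambda_i,\qquad 2\pi^2\theta\le\oint u_i^6\le\frac2{\lambda_i}\oint u_i^4\le\frac{8\pi^2\rho_i(p_i)}{\lambda_i}.$$
Hence $\lambda_i\to0$, and by \eqref{hi} the pointed manifolds $(M,\lambda_i^{-2}\hat g_i,z_i)$ converge to $(\R^3,0)$. By Lemma \ref{distance}, the functions $v_i=\lambda_i^{1/2}u_i$ satisfy, on these rescaled manifolds,
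$$v_i^2\le2=v_i(z_i)^2,\qquad-8\Delta v_i\le6v_i^5,\qquad 8\int|\nabla v_i|^2\le6\int v_i^6\le12\pi^2 .$$
A subsequence converges, weakly in $H^1_{\rm loc}$ and almost everywhere, to a function $v\ge0$ on $\R^3$ with
$$v^2\le2,\qquad -8\Delta v\le6v^5,\qquad\nabla v\in L^2,\qquad\int v^6\le2\pi^2.$$
Since $-\Delta v_i\le3v_i$, the mean value inequality \cite[Theorem 8.17]{GT} gives $\sqrt2\le C\|v_i\|_{L^2(B(z_i,1))}$. Thus $v\not\equiv0$.

The sharp Sobolev inequality on $\R^3$ is $Y_{\Sp}\|v\|_6^2\le8\int|\nabla v|^2$. Equality holds only for multiples of $(\kappa^2+|y-y_0|^2)^{-1/2}$, with $\kappa>0$ and $y_0\in\R^3$ \cite{Au,Ta,Li}. Testing the differential inequality with cutoffs of $v$, we find
$$6(2\pi^2)^{2/3}\Big(\int v^6\Big)^{1/3}\le8\int|\nabla v|^2\le6\int v^6 .$$
As $0<\int v^6\le2\pi^2$, equality holds throughout and $\int v^6=2\pi^2$. Therefore
$$v^2=\frac{2\kappa}{\kappa^2+|y-y_0|^2},\qquad\int v^4=4\pi^2\kappa .$$
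The bound $v^2\le2$ forces $\kappa\ge1$. Finally $\rho_i(p_i)^{-1}\oint u_i^4\ge\lambda_i^{-1}\oint u_i^4=\int v_i^4$, so \eqref{goal} follows from Fatou's lemma.
\end{proof}

\section{Harmonic charts: doubling instead of blow-up}\label{charts}

We use two elementary facts about changes of coordinates. First, if a metric has Christoffel symbols $\Gamma$ and $\Gamma'$ in two charts, the transition map $\tau$ satisfies
\begin{equation}\label{transition}
\p^2\tau=\Gamma*\p\tau+(\Gamma'\circ\tau)*\p\tau*\p\tau .
\end{equation}
So $C^{m,\alpha}$ bounds for the metric in both charts give $C^{m+1,\alpha}$ bounds for $\tau$. Second, for $m\ge1$, composition and inversion are continuous in $C^{m,\alpha}$ on the closure of the smooth maps. One sees this by approximating the outer map by a fixed smooth one. All our limits are limits of smooth objects, and this is why no H\"older exponent is lost.

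\begin{prop}\label{regularity}
Let $K_i\ge1$ be constants such that $\tilde g_i=K_ig_i$ satisfies $|Rm|\le1$ on $\bar X$, and let $\tilde\rho_i=K_i^{1/2}\rho_i$. There are positive constants $c_0,s_0,C$, independent of $i$, with the following properties.
\begin{enumerate}
\item[(i)] Unit balls of $\tilde g_i$ have volume at least $C^{-1}$, and $\dist_{\tilde g_i}(\cdot,M)\le2\tilde\rho_i$ on $\{\tilde\rho_i\le c_0\}$.
\item[(ii)] Every ball of radius $s_0$ lies in a harmonic chart, modelled on a Euclidean ball or half-ball of fixed size, in which $\tilde g_i$ and its inverse have $C^{k,\alpha}$ norm at most $C$. In particular $|\nabla Rm|\le C$.
\item[(iii)] If $K_i$ is independent of $i$ and one such chart is chosen for each $i$, then the coefficients of $\tilde g_i$ subconverge in $C^{k,\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $g,\rho,\hat g$ for the rescaled objects and proceed in four steps.

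\medskip
{\it Step 1. Volume.} By \eqref{basic}, there is an absolute constant $c_0\in(0,\frac13)$ such that $|\nabla\rho|\ge\frac12$ on $\{\rho\le c_0\}$. From a point of this set, the descending gradient line of $\rho$ reaches $M$ within length $2\rho$. The ascending one reaches a point $q$ with $\rho(q)=c_0$ within length $2c_0$. So every unit ball contains a ball $B_g(q,c_0)$ with $\rho(q)\ge c_0$, and \eqref{noncollapse} proves (i).

\medskip
{\it Step 2. Charts.} On a closed manifold, a curvature bound and a lower bound for the volumes of unit balls give a lower bound for the injectivity radius \cite{CGT}. They therefore give harmonic charts of uniform size, centered at any point, with uniform $C^{1,\alpha}$ bounds for the metric and its inverse \cite{An}. By smooth approximation this also holds for $C^2$ metrics. Since $M$ is totally geodesic, the double of $(\bar X,g)$ is a closed manifold with a $C^2$ metric, equal to $dt^2+g_{|t|}$ in Fermi coordinates. By Step 1 it has such charts. No bound on the width of the Fermi collar is needed.

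Let $\iota$ be the reflection of the double. Let $y$ be one of these charts, centered at $z\in M$ and normalized so that the coordinate vectors are orthonormal at $z$, with $\p/\p y^0$ the inward normal. Put
$$x^0=\tfrac12(y^0-y^0\circ\iota),\qquad x^a=\tfrac12(y^a+y^a\circ\iota),\quad a=1,2,3.$$
These functions are harmonic and bounded, so they obey uniform interior $C^{2,\alpha}$ bounds in the chart $y$. Also $dx=dy$ at $z$. Hence $x$ is a harmonic chart of uniform size in which $g$ and $g^{-1}$ are bounded in $C^{1,\alpha}$. In this chart $\iota$ changes the sign of $x^0$, so
\begin{equation}\label{parity}
g_{0a}=0,\qquad\p_0g_{00}=\p_0g_{ab}=0\qquad\text{on }M=\{x^0=0\}.
\end{equation}
On $\bar X$ the coordinates satisfy homogeneous Dirichlet or Neumann conditions, so they are smooth up to $M$.

We use these half-ball charts near $M$, and smaller interior charts at the points a definite distance from $M$. Each estimate below is made on a smaller concentric domain than the previous one. We choose the radii in advance so that every ball of some uniform radius $s_0$ lies in one of the final domains.

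\medskip
{\it Step 3. Bounds.} In harmonic coordinates,
\begin{equation}\label{harmonic}
g^{jl}\p_j\p_lg_{\mu\nu}=-2R_{\mu\nu}+\mathcal Q_{\mu\nu}(g,\p g),
\end{equation}
with $\mathcal Q$ quadratic in $\p g$. We estimate $R$, then $Ric$, then $g$. For the first two we use \eqref{system} with the Dirichlet data \eqref{bdry}. For $g$ we use \eqref{harmonic} and \eqref{parity}, a scalar Dirichlet or Neumann problem for each component.

By \eqref{hi}, $M$ has charts in which $\hat g$ is bounded in $C^{k,\alpha}$: take a fixed atlas, transport it by $f_i$, and dilate it by $K_i^{1/2}$. Let $\tau_i$ be the transition map from $(x^1,x^2,x^3)$ to such a chart. If $g$ is bounded in $C^{m,\alpha}$ with $1\le m\le k$, then $\tau_i$ is bounded in $C^{m+1,\alpha}$ by \eqref{transition}. So the data \eqref{bdry} are bounded in $C^{\min(m,k-2),\alpha}$. In particular they are bounded in $C^{1,\alpha}$ from the start.

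Let $\mathcal L=\p_j(\sqrt{\det g}\,g^{jl}\p_l)$. The estimate \cite[Theorem 8.32 and Corollary 8.36]{GT} bounds a solution of $\mathcal L\phi=\p_jF^j+F$ in $C^{1,\alpha}$ in terms of $\|\phi\|_{C^0}$, $\|F\|_{C^0}$, $\|F^j\|_{C^{0,\alpha}}$ and the $C^{1,\alpha}$ norm of the Dirichlet data. By the first equation of \eqref{system}, $R$ is thus bounded in $C^{1,\alpha}$. The second equation has the same form for $\phi=R_{\mu\nu}$, with
\begin{align*}
F^j&=\Gamma*Ric+g*\p R,\\
F&=\Gamma*\p Ric+\Gamma*\Gamma*Ric+\Gamma*\p R+Rm*Rm .
\end{align*}
Here $*$ allows coefficients depending smoothly on $g$. Let $D=\max_{\bar X}|\nabla Ric|$, which is finite. We get $\|Ric\|_{C^{1,\alpha}}\le C(1+D)$ in every chart. Interpolation with $|Ric|\le C$ gives $D\le\frac12D+C$. Hence $Ric$ is bounded in $C^{1,\alpha}$. The Schauder estimates \cite[Chapter 6]{GT} for \eqref{harmonic} and \eqref{parity} now bound $g$ in $C^{2,\alpha}$, and then in $C^{3,\alpha}$.

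Suppose that $g$ is bounded in $C^{m,\alpha}$ with $3\le m<k$. Then $Rm$ is bounded in $C^{m-2,\alpha}$ and the data \eqref{bdry} in $C^{m-1,\alpha}$. The Schauder estimates bound in turn $R$ in $C^{m-1,\alpha}$, $Ric$ in $C^{m-1,\alpha}$, and $g$ in $C^{m+1,\alpha}$. This proves (ii).

\medskip
{\it Step 4. Convergence.} Let $K_i$ be constant. Along a subsequence, the metric coefficients converge in $C^k$ and the maps $\tau_i$ in $C^{k+1}$. By \eqref{hi} and the continuity of composition, the data \eqref{bdry} converge in $C^{k-2,\alpha}$.

Apply the linear estimates of Step 3 to the difference of the solutions with indices $i$ and $i'$. The terms caused by the difference of the operators tend to zero, because the metrics converge in $C^k$ and the solutions are bounded in the norms being estimated. The lower order terms converge in the required norms, because $Rm$ converges in $C^{k-2}$. We find in turn that $R$ is Cauchy in $C^{k-2,\alpha}$, that $Ric$ is Cauchy in $C^{k-2,\alpha}$, and that $g$ is Cauchy in $C^{k,\alpha}$. This proves (iii).
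\end{proof}

\section{Compactness of the Fefferman-Graham compactifications}\label{compactness}

\begin{lemm}\label{curvature}
The curvatures of the metrics $g_i$ are uniformly bounded.
\end{lemm}

\begin{proof}
If not, then along a subsequence $K_i=\max|Rm[g_i]|\to\infty$. Let the maximum be attained at $p_i\in\bar X$. Proposition \ref{regularity} applies to $\tilde g_i=K_ig_i$, and
\begin{equation}\label{one}
|Rm[\tilde g_i]|(p_i)=1 .
\end{equation}
We may assume that $\tilde\rho_i(p_i)\to a\in[0,\infty]$. The first equation of \eqref{system} passes weakly to $C^3$ limits. So a limit of the $\tilde g_i$ which is scalar-flat is Ricci-flat.

\medskip
\noindent{\bf No blow-up at the boundary: $a=0$.} By Proposition \ref{regularity}(i), $\dist_{\tilde g_i}(p_i,M)\to0$. By \eqref{bdry}, $|Rm[\tilde g_i]|\le C/K_i$ on $M$. Since $|\nabla Rm[\tilde g_i]|\le C$, this contradicts \eqref{one}.

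\medskip
\noindent{\bf No blow-up near the boundary: $0<a<\infty$.} By Lemma \ref{gradient}, for large $i$ we have $a/2\le\tilde\rho_i\le2a$ on $B_{\tilde g_i}(p_i,a/4)$. So this ball lies in $B_{g_i^+}(p_i,1)$. On a smaller ball, a subsequence of $\tilde g_i$ converges in $C^3$, and by \eqref{basic} the $\tilde\rho_i$ subconverge in $C^2$ to a function $\rho_\infty>0$.

Since $\rho_i(p_i)=K_i^{-1/2}\tilde\rho_i(p_i)\to0$, Proposition \ref{defect} gives $|\nabla\rho_\infty|\equiv1$. By \eqref{basic} the limit is scalar-flat, hence Ricci-flat, and then $\nabla^2\rho_\infty=0$. So the limit is locally the product of a line and a Ricci-flat $3$-manifold. It is therefore flat, contrary to \eqref{one}.

\medskip
\noindent{\bf No blow-up in the interior: $a=\infty$.} By Lemma \ref{gradient}, $\dist_{\tilde g_i}(p_i,M)\to\infty$, and $\tilde\rho_i\to\infty$ uniformly on balls of any fixed radius about $p_i$. A subsequence of $(X,\tilde g_i,p_i)$ converges in the pointed $C^3$ sense to a complete manifold $N$ without boundary, whose compact domains embed in $X$. As $0\le R[\tilde g_i]\le6\tilde\rho_i^{-2}$, the limit is scalar-flat, hence Ricci-flat. It has Euclidean volume growth by \eqref{noncollapse}. By Lemma \ref{ale} it is flat, contrary to \eqref{one}.
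\end{proof}

\begin{lemm}\label{diameter}
The volumes and diameters of the metrics $g_i$ are uniformly bounded.
\end{lemm}

\begin{proof}
We drop the index $i$. For $t>0$, consider on $(X,g^+)$ the vector field $\min(\rho,t)^3\nabla w$. Its divergence is $3\rho^3(|\nabla w|_+^2-1)\le0$ on $\{\rho<t\}$, and $-3t^3$ almost everywhere on $\{\rho\ge t\}$. Its outward flux at infinity is $-\vol(M,\hat g)$. Hence
$$3t^3\vol_+\{\rho\ge t\}\le\vol(M,\hat g)\le C .$$
By \eqref{harnack}, the set $\{\rho\ge e^{-1}\max\rho\}$ contains a unit ball of $g^+$, whose volume is at least $\frac12\pi^2\theta$. So $\max\rho\le C$, and
$$\vol_g(X)=\int_0^{\max\rho}4t^3\vol_+\{\rho\ge t\}\,dt\le C .$$
By Lemma \ref{curvature} and Proposition \ref{regularity}(i), the unit balls of $g$ have volume bounded below. Placing disjoint unit balls along a shortest path bounds the diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
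By Lemma \ref{curvature}, Proposition \ref{regularity} applies with $K_i$ constant. By Lemma \ref{diameter}, a fixed number of its charts $x_{i,1},\dots,x_{i,J}$ cover $\bar X$, even after a uniform shrinking. Along a subsequence, the metric coefficients converge in $C^{k,\alpha}$ in each chart. By \eqref{transition}, the transition maps between the charts, and the boundary transition maps $\tau_i$, then subconverge in $C^{k+1,\alpha}$.

What remains is the usual patching of charts (see \cite[\S11.3]{Pe}). The limiting transition maps and coefficients define a compact $C^{k+1,\alpha}$ manifold with boundary $X_\infty$, with charts $x_{\infty,j}$ and a $C^{k,\alpha}$ metric $g_\infty$. On overlaps, the local maps $x_{i,j}^{-1}\circ x_{\infty,j}$ differ by $o(1)$ in $C^{k+1,\alpha}$. We join them one chart at a time, by convex combinations with fixed cutoff functions. These combinations preserve $\{x^0\ge0\}$ and $\{x^0=0\}$. For large $i$ we obtain diffeomorphisms $F_i:X_\infty\to\bar X$ which, read in the charts, tend to the identity in $C^{k+1,\alpha}$. By the continuity of composition, $F_i^*g_i\to g_\infty$ in $C^{k,\alpha}$.

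Since the $\tau_i$ converge, the maps $f_i^{-1}\circ F_i|_{\p X_\infty}$ converge in $C^{k+1,\alpha}$ to a diffeomorphism $f:\p X_\infty\to M$. So $F_i^{-1}\circ f_i\circ f$ tends to the identity of $\p X_\infty$. Extend these maps, by a cutoff in a fixed collar, to diffeomorphisms of $X_\infty$ tending to the identity in $C^{k+1,\alpha}$, and precompose $F_i$ with the extensions. Then $F_i=f_i\circ f$ on $\p X_\infty$, and still $F_i^*g_i\to g_\infty$.

Fix a large $i_0$ and put $\Phi_i=F_i\circ F_{i_0}^{-1}$. Then $\Phi_i^*g_i$ converges in $C^{k,\alpha}(\bar X)$. On $M$ we have $\Phi_i=f_i\circ f_{i_0}^{-1}$, which is the identity when the $\hat g_i$ converge as tensors. Finally, each $\Phi_i$ lies in the $C^{k+1,\alpha}$ closure of the smooth maps, so it may be replaced by a smooth diffeomorphism with the same boundary values.
\end{proof}

\begin{rema}
The topological hypotheses served only to exclude a nonflat ALE limit $N$, necessarily with $|\Gamma|\ge2$, in the last case of Lemma \ref{curvature}. Either of the following conditions can replace them.
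\begin{itemize}
\item $\inf_iY(\hat g_i)>2^{-2/3}Y_{\Sp}$. Indeed, $N$ is also the limit of $\tilde\rho_i(p_i)^2g_i^+$, so its asymptotic volume ratio satisfies $1/|\Gamma|\ge\theta>\frac12$.
\item $\sup_i(\|W^+\|_2^2+\|W^-\|_2^2)[g_i^+]<4\pi^2$. Indeed, this energy is conformally invariant, and the first formula in \eqref{GB} shows that the energy of $N$ is at least $4\pi^2$.
\end{itemize}
This gives the compactness assertion of \cite[Theorem 1.3]{CGQ} as well.
\end{rema}

\end{document}
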